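# On the functoriality of †-adic de Rham cohomology over an arbitrary noetherian base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a noetherian ring, $I$ an ideal and $S$ an $R$-algebra. Using special modules on the †-adic infinitesimal site, Arabia and Mebkhout attach a complex $DR(X/S)$ to every smooth $R/I$-scheme $X$, liftable or not. They prove that it is functorial when $R$ is a complete discrete valuation ring of mixed characteristic, $S$ is its field of fractions and the schemes are separated. We remove all three restrictions. To do so, we prove the total symbol theorem over every noetherian base, and we show that the derived inverse image by any morphism preserves the structure sheaf.

**Contents.** 1. Introduction. 2. Notations, conventions and reminders. 3. The total symbol theorem over a noetherian base. 4. The universal ring of operators in one variable. 5. The inverse image functor and its adjoint. 6. The functoriality of †-adic de Rham cohomology.

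## 1. Introduction

This article concerns the theory of special modules of Arabia and Mebkhout [A-M]. Its objects are defined over any noetherian base. Its operations for general morphisms have so far been available only over a discrete valuation ring.

**1.1.** Our aim is to show that smooth schemes and their morphisms behave cohomologically as though they lifted from $R/I$ to $R$, for **every** noetherian pair $(R,I)$ and **every** ring of coefficients. We first recall the state of the question.

**1.2.** Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with residue field $k$, fraction field $K$ and ramification index $e$. Monsky and Washnitzer [M-W] defined the de Rham cohomology of a smooth affine $k$-scheme by means of a weakly complete lift. Meredith [Mr] localized these lifts. Grothendieck [G] had introduced the infinitesimal site in order to dispense with the choice of a lift.

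**1.3.** Arabia and Mebkhout combine these ideas with rings $\mathcal D^\dagger$ of differential operators of infinite order. For $X$ smooth over $R/I$ and any $R$-algebra $S$, they define
$$DR(X/S):=\mathbf R\mathrm{Hom}_{\mathcal D^\dagger_{X^\dagger_{\inf}/S},\,\mathrm{Sp}}\big(\mathcal O_{X^\dagger_{\inf}/S},\mathcal O_{X^\dagger_{\inf}/S}\big).$$
Their functoriality theorem [A-M, §13.3] treats $R=V$, $S=K$ and separated schemes. With coefficients in $V$ they treat a different cohomology, of level zero, under the condition $e<p-1$. They expect integral functoriality to require changes in the definitions [A-M, §13]. They also note that every result depending on the total symbol theorem is established only over $V$ [A-M, §2.4].

**1.4.** After inverting $p$, functorial overconvergent theories now exist in great generality, through work of Le Stum [LS], Vezzani [Ve] and Qin [Q]. Integral theories of level zero over $W(k)$ are studied in [D-L-Z], [D-ZB] and [E-S]. For nilpotent $I$ no convergence condition intervenes, and one is in the setting of [G] and [O]. To our knowledge, none of these works covers $DR(X/V)$, or $DR(X/S)$ over bases such as $\mathbb F_p[[t]]$, $\mathbb Z_p[[t]]$ with its maximal ideal, or $\mathbb Z[[t]]$ with $I=(t)$.

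**1.5.** Our main result keeps the definitions of [A-M] and has no supplementary hypothesis.

**Theorem (6.1.1, 6.2.1).** *Let $R$ be a noetherian ring, $I$ an ideal and $S$ a commutative $R$-algebra. Then $X\mapsto DR(X/S)$ is a contravariant functor from the category of all smooth $R/I$-schemes to $D^+(S)$.*

*If $S$ is a $\mathbb Q$-algebra and $\sqrt I=\sqrt{pR}$, this functor extends that of Monsky and Washnitzer, and it sends the projection $\mathbb A^n\times X\to X$ to an isomorphism.*

For $R=V$ and $S=K$ we recover the theorem of [A-M], without separation. For $R=S=V$ we obtain integral functoriality for every $e$. Theorem 6.1.1 also allows arbitrary special modules as coefficients.

**1.6.** The first step extends the total symbol theorem of Mebkhout and Narváez Macarro [M-N].

**Theorem (3.2.1).** *Over every noetherian pair $(R,I)$, the total symbol identifies the †-adic differential operators $A\to B$ with $B[\xi_1,\dots,\xi_n]^\dagger$. Here $A$ is a smooth †-adic algebra with $n$ étale coordinates and $B$ is the weak completion of a flat algebra of finite type.*

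The proof in [M-N] uses the closed graph theorem over $K$. We keep the underlying Baire argument and combine it with a division lemma in a noetherian bigraded ring.

**1.7.** The second step is the main one.

**Theorem (5.2.1, 5.3.1).** *Every morphism $f:Y\to X$ of smooth $R/I$-schemes defines adjoint functors $f^*$ and $f_\flat$ between the categories of special modules over $S$. There are canonical isomorphisms*
$$\mathbf Lf^*\mathcal O_X\simeq\mathcal O_Y,\qquad DR(X/S,\mathbf Rf_\flat\mathcal M)\simeq DR(Y/S,\mathcal M).$$

The difficulty is that $f^*$ is an algebraic tensor product, whereas the operators are infinite series. Over $V$ the first isomorphism is in [A-M, §10.5]. Its proof uses the filtration of $\mathcal D^\dagger$ by noetherian rings of finite level [Me]. This filtration is not exhaustive in general: over $\mathbb Z_p[[t]]$ the operator $\sum t^n\Delta^n$ has no finite level.

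We instead compare the structure sheaf with the Spencer complex. The difference is built from torsion modules indexed by the prime powers. After translation, these modules are controlled by a single module of finite presentation.

The idea of absorbing a null sequence into one element comes from Cohen's factorization theorem [Co]. The limit of Koszul complexes in 4.2 imitates a familiar device for perfect rings. The splitting in 4.3 is an explicit case of the Prüfer property of integer-valued polynomials [C-C].

**1.8.** The reader should note that the Poincaré lemma is false over $V$ (Remark 6.2.2), so the second part of Theorem 1.5 needs a hypothesis. We claim no finiteness theorem or Gysin sequence over a general base.

## 2. Notations, conventions and reminders

1) $R$ is noetherian, $I=(t_1,\dots,t_r)$ with $r\ge1$, and $R_s=R/I^s$. Replacing $(R,S)$ by $(\hat R,\hat R\otimes_RS)$ changes none of the sheaves below. We therefore assume that $R$ is $I$-adically complete.

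2) $X,Y,Z$ are smooth $R_1$-schemes. A *lift* is a flat †-adic lift.

3) The operators $\Delta^\alpha$ attached to coordinates $x_1,\dots,x_n$ satisfy $\Delta^\alpha(x^\beta)=\binom\beta\alpha x^{\beta-\alpha}$.

4) The letter $C$ denotes constants.

### 2.1. The †-adic algebras

Let $\mathbf B$ be an $R$-algebra of finite type with chosen generators. Let $F_d\subset\mathbf B$ be the image of the polynomials of degree $\le d$. Inside the completion $\hat B$, put
$$B(a,C):=\Big\{\sum_{j\ge0}b_j\ :\ b_j\in I^jF_{a+Cj}\Big\}.$$
The weak completion $B=\mathbf B^\dagger$ is the union of these modules. It is noetherian [F], $I$ lies in its Jacobson radical, and $B/I^s=\mathbf B/I^s$ [M-W]. By the local flatness criterion, $B[\xi]^\dagger$ is flat over $B$.

We use the following facts ([A], [Mr], [A-M, §§2.2–2.3]).

- A smooth affine $R_1$-scheme has a lift with algebra $\mathbf B^\dagger$, where $\mathbf B$ is smooth. The lift is unique up to isomorphism.
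- Morphisms of such schemes lift.
- The sections of a lift over a principal open set are $\mathbf B[1/g]^\dagger$.
- Coherent modules on an affine lift have no higher cohomology.

A *chart* is an affine lift with algebra $\mathbf A^\dagger$, where $\mathbf A$ is étale over $R[x_1^{\pm1},\dots,x_n^{\pm1}]$. Every lift is covered by charts. Indeed, choose étale coordinates on the reduction, replace $x_i$ by $x_i+1$ if necessary, and lift the étale algebra.

### 2.2. The special modules

Let $f:Y\to X$ be a morphism. Let $\mathcal W,\mathcal U$ be lifts of open sets with $f(W)\subset U$. The transfer module $\mathcal D_{\mathcal W\to\mathcal U/R}$ consists of the $R$-linear maps $f^{-1}\mathcal O_{\mathcal U}\to\mathcal O_{\mathcal W}$ whose reduction modulo $I^s$ is locally a differential operator of order $O(s)$ along a local lift $u$ of $f$.

This does not depend on $u$. An operator has order $\le N$ when it is killed by $J_u^{N+1}$, where $J_u$ is the ideal generated by the $u(a)\otimes1-1\otimes a$. For another lift $v$ we have $J_v\subset J_u+I$, hence $J_v^{N+s}\subset J_u^{N+1}+I^s$.

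Orders add under composition, so these operators can be composed. We write $\mathcal D_{\mathcal W\to\mathcal U}$ for the tensor product with $S$, and $\mathcal D_{\mathcal U}$ in the case of the identity of $\mathcal U$.

A *special module* $\mathcal M$ on $X$ consists of a left $\mathcal D_{\mathcal U}$-module $\mathcal M_{\mathcal U}$ for each lift of an open set. These modules are compatible with restriction and carry transitive actions of the transfer modules of open inclusions. We write $\mathcal O_X$ for the special module $\mathcal U\mapsto\mathcal O_{\mathcal U}\otimes_RS$.

The following holds for all $(R,I,S)$ [A-M, §§6.2–6.5, 10.1].

- Special modules form a stack of abelian categories with enough injectives. If $X$ has a lift $\mathcal U$, they are equivalent to $\mathcal D_{\mathcal U}$-modules.
- Let $\mathcal L_{\mathcal U}$ be the extension by zero of the special module on $U$ corresponding to $\mathcal D_{\mathcal U}$. These modules are flat generators, and $\mathrm{Ext}^i(\mathcal L_{\mathcal U},\mathcal M)=H^i(U,\mathcal M_{\mathcal U})$.
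- $\mathcal H_X(\mathcal M):=\mathcal Hom(\mathcal O_X,\mathcal M)$ is a Zariski sheaf, which is flasque if $\mathcal M$ is injective.

Colimits are computed on each lift, so the category is a Grothendieck category. One puts $dR(X,\mathcal M)=\mathbf R\mathcal H_X(\mathcal M)$ and $DR(X/S,\mathcal M)=\mathbf R\Gamma(X,dR(X,\mathcal M))$.

### 2.3. The integer-valued polynomials

Let $\Lambda\subset\mathbb Q[\theta]$ be the ring of polynomials taking integer values on $\mathbb Z$, filtered by the degree. It has the basis $\binom\theta n$, $n\ge0$, and
$$\theta\binom{\theta-1}{n-1}=n\binom\theta n.\tag{1}$$
For a prime $\ell$, Mahler's theorem identifies $\Lambda/\ell^a\Lambda$ with the ring of locally constant functions $\mathbb Z_\ell\to\mathbb Z/\ell^a$.

Call a function on $\mathbb Z_\ell$ *$i$-analytic* if, on each coset $a+\ell^i\mathbb Z_\ell$, it is a power series in $(\theta-a)/\ell^i$ whose coefficients lie in $\mathbb Z_\ell$ and tend to $0$. By Amice's theorem [Am], the coefficient of $\binom\theta n$ in such a function is divisible by $\lfloor n/\ell^i\rfloor!$.

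**Lemma 2.3.1.** *Let $q=\ell^h$ with $h\ge4$. Put $i=\lfloor h/2\rfloor$ and $m=\ell^{5(i-1)}$. Then $q$ divides $m$, and every $i$-analytic function is congruent modulo $m$ to an element of $\Lambda$ of degree $\le5q$.*

*Proof.* Since $i\ge2$, we have $h\le2i+1\le5(i-1)$. The coefficients of index $n\ge5(i-1)\ell^{i+1}$ are divisible by $m$. Finally $5(i-1)\ell^{i+1}\le5\ell^{2i}\le5q$. ∎

## 3. The total symbol theorem over a noetherian base

### 3.1. The division lemma

The Rees ring $\bigoplus_dF_dz^d$ is of finite type over $R$. Hence its $I$-adic graded ring
$$G=\bigoplus_{j,d}I^jF_d/I^{j+1}F_d$$
is noetherian. Multiplication by $z$ is induced by the inclusions $F_d\subset F_{d+1}$, and the colimit over $d$ is $\mathrm{gr}_I\mathbf B$.

**Lemma 3.1.1.** *There is $k_1$ such that $I^jF_d\cap I^{j+1}\mathbf B\subset I^{j+1}F_{d+k_1}$ for all $j,d$. If $b\in\hat B$ lies in $F_{Cs}+I^s\hat B$ for every $s\ge1$, then $b\in B(C,C+k_1)$. Thus $B$ consists of the elements whose degree modulo $I^s$ is $O(s)$.*

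*Proof.* The $z$-power torsion of $G$ is killed by some $z^{k_1}$. This is the first assertion. Iterating gives $F_d\cap I^s\mathbf B\subset I^sF_{d+k_1s}$. Apply this to the differences of successive approximations of $b$. ∎

**Lemma 3.1.2.** *Suppose that $\mathbf B$ is flat over $R$. There are $c\ge1$, $\varpi\in I^c$, $s_0$ and $C_0$ with the following property. If $C\ge C_0$, $b\in I^{s_0}\hat B$ and $\varpi b\in B(a,C)$, then $b\in B(a+(c+1)C,\,C)$.*

*Proof.* By graded prime avoidance, choose $\bar\varpi\in\mathrm{gr}^c_IR$, with $c\ge1$, outside all associated primes of $\mathrm{gr}_IR$ that do not contain the irrelevant ideal. Let $\varpi$ lift it. Multiplication by $\bar\varpi$ is injective in degrees $\ge s_0$, for some $s_0$. By flatness the same holds on $\mathrm{gr}_I\mathbf B$.

Let $z^{k_2}$ kill the $z$-power torsion of $G/\bar\varpi G$. For $s\ge s_0$ and $b'\in I^s\hat B$ we obtain
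$$\varpi b'\in I^{s+c}F_d+I^{s+c+1}\hat B\ \Longrightarrow\ b'\in I^sF_{d+k_2}+I^{s+1}\hat B.\tag{2}$$

Put $C_0=k_1+k_2$ and $a'=a+cC+k_2$. Write $\varpi b=\sum g_j$ with $g_j\in I^jF_{a+Cj}$. We construct $b_j\in I^jF_{a'+Cj}$, zero for $j<s_0$, with $b=\sum b_j$.

Suppose that $b'=b-\sum_{j<s}b_j$ lies in $I^s\hat B$. Modulo $I^{s+c+1}$, the element $\varpi b'$ equals
$$g=\sum_{j\le s+c}g_j-\sum_{j<s}\varpi b_j\ \in I^{s+c}\mathbf B.$$
Put $d=a+C(s+c)$. Since $C\ge k_1+k_2$, we have
$$g\in\sum_{j\le s+c}I^jF_{d-k_1(s+c-j)}.$$
The term of lowest index $j<s+c$ lies in $I^{j+1}\mathbf B$, so Lemma 3.1.1 moves it into the next term. Repeating this gives $g\in I^{s+c}F_d$. Now (2) provides $b_s$, because $d+k_2=a'+Cs$. ∎

### 3.2. The total symbol

Let $A=\mathbf A^\dagger$ with $\mathbf A$ étale over $R[x_1,\dots,x_n]$. Let $B=\mathbf B^\dagger$ with $\mathbf B$ flat, and let $u:A\to B$ be a morphism of algebras. Denote by $D(A,B)$ the module of $R$-linear maps $A\to B$ whose reduction modulo $I^s$ is a differential operator along $u$ of order $O(s)$. Put $D(A)=D(A,A)$.

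**Theorem 3.2.1.** *The map $\sum b_\alpha\xi^\alpha\mapsto\sum b_\alpha\,u\circ\Delta^\alpha$ is a bijection $B[\xi_1,\dots,\xi_n]^\dagger\to D(A,B)$.*

*Proof.* 1) We first show that $\Delta^\alpha(F_d\mathbf A)\subset F_{d+C|\alpha|}\mathbf A$. By the Leibniz rule it suffices to treat the generators.

Present $\mathbf A$ as $R[x][y_1,\dots,y_m]/(g_1,\dots,g_m)$ with invertible Jacobian. The Taylor increment $\eta=y(x+\varepsilon)-y$ satisfies a polynomial equation $\eta=\Psi(\varepsilon,\eta)$. The coefficients of $\Psi$ lie in some $F_{d_0}\mathbf A$, and its monomials $\varepsilon^\beta\eta^\gamma$ satisfy $2|\beta|+|\gamma|\ge2$. By induction on $|\alpha|$, the coefficient of $\varepsilon^\alpha$ in $\eta$ has degree $\le d_0(2|\alpha|-1)$.

2) Take a symbol in $B[\xi]^\dagger$ and $a\in A$. Modulo $I^s$ only indices with $|\alpha|=O(s)$ occur. For these, both $b_\alpha$ and $u(\Delta^\alpha a)$ have degree $O(s)$ modulo $I^s$, uniformly in $\alpha$. By Lemma 3.1.1 the sum $\sum b_\alpha u(\Delta^\alpha a)$ lies in $B$.

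So the map is well defined. It is injective, because an operator $P$ determines its coefficients:
$$b_\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta u(-x)^\beta P(x^{\alpha-\beta}).\tag{3}$$

3) Let $P\in D(A,B)$ have order $\le\lambda s$ modulo $I^s$, and define $b_\alpha$ by (3). Then $P=\sum b_\alpha u\Delta^\alpha$ modulo every $I^s$, and $b_\alpha\in I^sB$ for $|\alpha|>\lambda s$. Subtracting finitely many terms, we may assume that $P(A)\subset I^{s_0}B$.

The group $\Pi=\prod_\alpha I^{|\alpha|}$ is complete and metrizable for the product topology. The map
$$\Pi\to B,\qquad(c_\alpha)\mapsto P\Big(\sum c_\alpha x^\alpha\Big)$$
is continuous for the $I$-adic topology of $B$. The closed subgroups $\bigcap_s(F_{Cs}+I^sB)$, $C\in\mathbb N$, cover $B$. By Baire's theorem the preimage of one of them is open. It therefore contains all but finitely many factors of $\Pi$.

By Lemma 3.1.1 there is thus $C\ge C_0$ with $\varpi^{|\alpha|}P(x^\alpha)\in B(C,C)$ for all $\alpha$. Apply Lemma 3.1.2 $|\alpha|$ times, and then use (3). We obtain $C'$ such that
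$$b_\alpha\in B\big(C'(|\alpha|+1),\,C'\big)\quad\text{for all }\alpha.$$
Modulo $I^s$ only $|\alpha|\le\lambda s$ occurs, so $\sum b_\alpha\xi^\alpha$ has total degree $O(s)$. Lemma 3.1.1, applied to $\mathbf B[\xi]$, concludes the proof. ∎

The theorem applies to all principal open subsets. Hence a symbol defines a morphism of sheaves, and for charts $\mathcal U,\mathcal W$ with algebras $A,B$ we have
$$\Gamma(W,\mathcal D_{\mathcal W\to\mathcal U/R})=D(A,B)\simeq B[\xi]^\dagger.$$
In particular this module is flat over $R$.

## 4. The universal ring of operators in one variable

### 4.1. The comparison complex

Filtrations are increasing, exhaustive and indexed by $\mathbb N$. Subgroups and quotients carry the induced filtrations. A map is *bounded* if it sends elements of degree $\le d$ to elements of degree $\le C(d+1)$. An exact sequence of bounded maps is *strict* if every element of degree $\le d$ in the image of an arrow has a preimage of degree $\le C(d+1)$.

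Let $T_1,\dots,T_r$ be indeterminates. For a filtered group $M$, put
$$M^\dagger=\Big\{\sum_{\mu\in\mathbb N^r}T^\mu m_\mu\ :\ \deg m_\mu\le C(|\mu|+1)\text{ for some }C\Big\}.$$

Let $E=E_0[y_1,\dots,y_m,u^{\pm1}]$, where $E_0$ is an abelian group and $u^a$ has degree $|a|$. A *filtered $\Lambda$-module* is one satisfying $\Lambda_dM_{d'}\subset M_{d+d'}$. For such a module put
$$\Phi_E(M)=(E\otimes_{\mathbb Z}M)^\dagger,$$
where the tensor product is filtered by the images of $E_d\otimes M_d$. For $E=\mathbb Z[x^{\pm1}]$ and $u=x$ we simply write $\Phi(M)$.

Consider the pairing, extended to series in $T$,
$$\Phi_E(\Lambda)\times\Phi(M)\to\Phi_E(M),\qquad(v\otimes\varphi,\ x^a\otimes m)\mapsto u^av\otimes\varphi(\theta+a)m.\tag{4}$$
It is associative. It makes $H:=\Phi(\Lambda)$ a ring, in which $\varphi(\theta)x=x\varphi(\theta+1)$. It makes $\Phi(M)$ a left $H$-module and $\Phi_E(\Lambda)$ a right $H$-module. We put $N:=\Phi(\mathbb Z)$, where $\Lambda$ acts on $\mathbb Z$ by evaluation at $0$.

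Until 4.4, fix $E$ with $E_0$ **free**. Then $\Phi_E$ and $\Phi$ send strict exact sequences to exact sequences. Fix a resolution $W_\bullet$ of $\Phi_E(\Lambda)$ by free right $H$-modules.

**Definition 4.1.1.** Let $Q(M)$ be the cone of the map $W_\bullet\otimes_H\Phi(M)\to\Phi_E(M)$ given by (4). We call $M$ *good* if $Q(M)$ is acyclic.

Our goal is to show that $\mathbb Z$ is good.

**Lemma 4.1.2.**

1) *If two terms of a strict short exact sequence are good, so is the third. A retract of a good module by bounded maps is good.*

2) *The modules $\Lambda$ and $\Lambda/\theta^k\Lambda$ are good.*

3) *If $0\to M\to G\to G'\to M\to0$ is strict exact and $G,G'$ are good, then $M$ is good.*

*Proof.* The functor $Q$ sends strict exact sequences to exact sequences of complexes, which gives 1). Since $\Phi(\Lambda)=H$, the module $\Lambda$ is good, and 2) follows from 1). In 3) the cohomology of $Q(M)$ is periodic of period two. It vanishes because $Q(M)$ is bounded above. ∎

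### 4.2. The criterion for a family

A *family* is a direct sum $M=\bigoplus M_q$ of filtered $\Lambda$-modules indexed by prime powers $q$, with the filtration
$$M_{\le d}=\bigoplus_{q\le d}(M_q)_{\le d}.$$
Maps indexed by $q$ are *uniformly bounded* if they send degree $\le d$ to degree $\le C(d+q)$, with $C$ independent of $q$. Such maps between two families define a bounded map.

We need two further kinds of maps. Each is given by the same formula on $\Phi$ and on $\Phi_E$ and is compatible with (4), so it acts on $Q$.

*Damping operators.* Fix $j\le r$, a number $\epsilon>0$ and integers $n(q)\ge\max(0,\epsilon q-1)$. The corresponding operator $\tau$ multiplies the component $M_q$ by $T_j^{n(q)}$.

*Translations.* Suppose that the $M_q$ are subquotients of $\Lambda$, and let $a_q$ be integers with $|a_q|\le q$. Let $M'_q$ be the image of $M_q$ under $\varphi(\theta)\mapsto\varphi(\theta+a_q)$. The formula
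$$v\otimes\varphi\mapsto u^{a_q}v\otimes\varphi(\theta+a_q)$$
defines an isomorphism $Q(M)\simeq Q(M')$ which commutes with the damping operators.

**Proposition 4.2.1.** *If all damping operators act by zero on the cohomology of $Q(M)$, then the family $M$ is good.*

*Proof.* Put $n_k(q)=\lfloor q/2^k\rfloor$. Let $K_k(-)$ be the Koszul complex of the $r$ commuting operators $T_j^{n_k(q)}$. It has basis vectors $\mathbf e_J$ for $J\subset\{1,\dots,r\}$. Define $K_k\to K_{k+1}$ on the component $J$ by multiplication by $\prod_{j\in J}T_j^{n_k(q)-n_{k+1}(q)}$. For $J\neq\emptyset$ this is a nonempty product of damping operators.

We claim that $\varinjlim_kK_k(\Phi_E(M))$ is acyclic. To a term $T^\nu m\,\mathbf e_J$ with $m\in E\otimes M_q$, assign the multidegree $\mu=\nu+n_k(q)\mathbf 1_J$. The differentials and the transition maps preserve $(q,\mu)$.

The terms of a given cycle satisfy $q\le C(|\mu|+1)$ and $\deg m\le C(|\mu|+1)$. After increasing $k$ so that $2^k>4rC$, they also satisfy $n_k(q)\le|\mu|/2r$.

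For each $\mu$ choose $j$ with $\mu_j\ge|\mu|/r$. In multidegree $(q,\mu)$, the operator $T_j^{-n_k(q)}\mathbf e_j\wedge(-)$ is defined and is a contracting homotopy. The exponents $\nu'$ that it produces satisfy $|\nu'|\ge|\mu|/2$. So the resulting series satisfies the growth condition, and the cycle is a boundary. This proves the claim.

The claim applies to $\Phi(M)$ as well. Hence $\varinjlim K_k(Q(M))$ is acyclic. By hypothesis, its components with $J\ne\emptyset$ are acyclic. The remaining component is $Q(M)$. ∎

**Lemma 4.2.2.** *Let $G$ be a good module. Let $\iota_q:M_q\to G$ and $\rho_q:G\to M_q$ be uniformly bounded $\Lambda$-linear maps with $\rho_q\iota_{\tilde q}=0$ for $q\ne\tilde q$. Then, for every damping operator $\tau$, the operator $\tau\circ(\rho_q\iota_q)_q$ acts by zero on the cohomology of $Q(M)$.*

*Proof.* The map $\sum\iota_q:M\to G$ is bounded. The series $\sum_qT_j^{n(q)}\rho_q$ defines maps $\Phi(G)\to\Phi(M)$ and $\Phi_E(G)\to\Phi_E(M)$, because $q\le(n(q)+1)/\epsilon$. These maps are compatible with (4). So the operator factors through the acyclic complex $Q(G)$. ∎

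### 4.3. The torsion module

Let $\Theta$ be the kernel of $\Lambda/\theta\Lambda\to\mathbb Z$. By (1), as a filtered group,
$$\Theta=\bigoplus_{n\ge1}(\mathbb Z/n)\binom\theta n.\tag{5}$$
We write $\Theta[a]$ for the submodule killed by $a$.

For $q=\ell^h$, put $e_q=1$ if $h\le3$. If $h\ge4$, let $e_q$ be the characteristic function of $\ell^{\lfloor h/2\rfloor}\mathbb Z_\ell$. This idempotent acts on every $\ell$-primary torsion $\Lambda$-module.

**Proposition 4.3.1.** *For each prime power $q$ choose a divisor $q'$ of $q$. Then the family $M_q=e_q\Theta[q']$ is good.*

*Proof.* Put $\mathfrak c=\{\varphi\in\Lambda:\theta\varphi\in q'\Lambda\}$. The map $\varphi\mapsto\theta\varphi/q'$ identifies $\mathfrak c/q'\Lambda$ with $\Theta[q']$ and shifts degrees by one. We treat five subfamilies separately: $h=1$, $h=2$, $h=3$, even $h\ge4$ and odd $h\ge4$.

*First case: $h\le3$ is fixed.* Let $\iota_q:\mathfrak c/q'\Lambda\to\Lambda/\theta\Lambda$ be the map above. Let $\rho_q$ be multiplication by an element $g_q\in\mathfrak c$ of degree $\le q$. Distinct indices belong to distinct primes, so $\rho_q\iota_{\tilde q}=0$ for $q\neq\tilde q$. The composite $\rho_q\iota_q$ is multiplication by $\theta g_q/q'$.

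For $1\le n\le q'$ we have $q'/n\in\mathbb Z_{(\ell)}$. Take for $g_q$ the polynomial $(q'/n)\binom{\theta-1}{n-1}$, multiplied by an integer $\equiv1\bmod q'$ that clears its denominator. By (1), $\rho_q\iota_q$ is then multiplication by $\binom\theta n$.

Take linear combinations and apply Lemma 4.2.2. We find that $\tau\circ(\psi_q)$ acts by zero on cohomology whenever each $\psi_q\in\Lambda$ has degree $\le q'$ and vanishes at $0$. Translation by $q'$ preserves $\mathfrak c/q'\Lambda$. So the same holds when each $\psi_q$ vanishes at $-q'$ instead. Now
$$1=\binom{\theta+q'}{q'}+\Big(1-\binom{\theta+q'}{q'}\Big),$$
where the first term vanishes at $-q'$ and the second at $0$. Hence $\tau$ acts by zero, and Proposition 4.2.1 applies.

*Second case: $h\ge4$ has fixed parity.* Let $i$ and $m$ be as in Lemma 2.3.1. The pair $(\ell,i)$ determines $q$. We first show that the family $G_q=e_q(\Lambda/m\Lambda)$ is good.

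By translation we may replace $e_q$ by the characteristic function $e'_q$ of
$$\Omega_q=\ell^{i-1}+\ell^i\mathbb Z_\ell.$$
On $\Omega_q$ the function $\theta^5/m$ is a unit. For a given $\ell$ the sets $\Omega_q$ are disjoint. Define
$$\iota_q:e'_q(\Lambda/m)\to\Lambda/\theta^5\Lambda,\quad\varphi\mapsto\frac{\theta^5\tilde\varphi}{m},\qquad\quad\rho_q:\Lambda/\theta^5\Lambda\to e'_q(\Lambda/m),\quad\varphi\mapsto\Big(e'_q\,\frac m{\theta^5}\Big)\varphi,$$
where $\tilde\varphi\in\Lambda$ lifts $\varphi$.

The polynomial $\theta^5\tilde\varphi/m$ is integer-valued, since $m$ divides $\theta^5$ on $\Omega_q$ and divides $\tilde\varphi$ elsewhere. Its class does not depend on the lift. The map $\rho_q$ is well defined because $\theta^5\equiv0\bmod m$ on $\Omega_q$. The function $e'_qm/\theta^5$ is $i$-analytic, so both maps are uniformly bounded by Lemma 2.3.1.

Clearly $\rho_q\iota_q=1$. Let $\tilde q\ne q$. If the primes differ, then $\rho_q\iota_{\tilde q}=0$ because the torsion orders are coprime. If they agree, an element of the image of $\iota_{\tilde q}$ is divisible by $\theta^5$ on $\Omega_q$, so again $\rho_q\iota_{\tilde q}=0$. By Lemma 4.2.2 and Proposition 4.2.1, the family $(G_q)$ is good.

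Next put
$$\gamma=\sum_{n<q'}(-1)^n\binom\theta n=\pm\binom{\theta-1}{q'-1},\qquad\gamma'=\frac{q'(1-\gamma)}\theta.$$
By (1), both lie in $\mathfrak c\otimes\mathbb Z_{(\ell)}$, and their degrees are $\le q$. The maps
$$\varphi\mapsto(\varphi,\ \theta\varphi/q'),\qquad(\varphi_1,\varphi_2)\mapsto\gamma\varphi_1+\gamma'\varphi_2$$
make $\mathfrak c/m\mathfrak c$ a retract of $(\Lambda/m)^2$, with uniform bounds. So the family $e_q(\mathfrak c/m\mathfrak c)$ is good.

Finally, the sequence
$$0\to\mathfrak c/q'\Lambda\xrightarrow{\ m/q'\ }\Lambda/m\Lambda\xrightarrow{\ q'\ }\mathfrak c/m\mathfrak c\to\mathfrak c/q'\Lambda\to0$$
is exact, and preimages can be chosen without increasing the degree. Apply $e_q$, which has degree $\le5q$ modulo $m$. We obtain a strict exact sequence of families, and Lemma 4.1.2, 3) concludes the proof. ∎

**Proposition 4.3.2.** *The modules $\Theta$ and $\mathbb Z$ are good.*

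*Proof.* Consider the sequence
$$0\to\bigoplus_{q=\ell^h}e_q\Theta[q/\ell]\to\bigoplus_{q=\ell^h}e_q\Theta[q]\to\Theta\to0.$$
For fixed $\ell$, the first map sends $(w_h)_{h\ge1}$ to $(w_h-w_{h+1})_{h\ge1}$. Note that $w_1=0$. The second map is the sum. Both are bounded, their composite is zero, and the first is injective.

Suppose that $\sum_hv_h=0$. Then
$$w_h=\sum_{j\ge h}v_j=-\sum_{j<h}v_j$$
lies in $e_{\ell^h}\Theta[\ell^{h-1}]$. This gives a preimage of $(v_h)$ without increasing the degree.

Let $v\in\Theta$ be $\ell$-primary of degree $\le d$. By (5) it is killed by the largest power $\ell^k\le d$. Put
$$v_k=e_{\ell^k}v,\qquad v_h=(e_{\ell^h}-e_{\ell^{h+1}})v\quad(1\le h<k).$$
On the support of $1-e_{\ell^{h+1}}$ the function $\theta$ divides $\ell^h$. Since $\theta$ kills $\Theta$, we get $v_h\in e_{\ell^h}\Theta[\ell^h]$. The $v_h$ have sum $v$, and by Lemma 2.3.1 their degrees are $\le d+5\ell^k\le6d$.

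The sequence is therefore strict exact, and $\Theta$ is good by Proposition 4.3.1. The strict exact sequence $0\to\Theta\to\Lambda/\theta\Lambda\to\mathbb Z\to0$ shows that $\mathbb Z$ is good. ∎

### 4.4. The theorem in one variable

Let $B=\mathbf B^\dagger$ and let $u\in B$ be a unit. Let $B\langle\theta\rangle$ be the module of series $\sum b_n\binom\theta n$ with $\sum b_n\xi^n\in B[\xi]^\dagger$. It is a right $H$-module: $T_j$ acts by $t_j$, the ring $\Lambda$ acts by multiplication, and $x$ acts by $\varphi\mapsto u\varphi(\theta+1)$.

**Theorem 4.4.1.** *The map $B\langle\theta\rangle\otimes^{\mathbf L}_HN\to B$ given by $\varphi\otimes x^a\mapsto u^a\varphi(a)$ is an isomorphism.*

*Proof.* Proposition 4.3.2 says that $\Phi_E(\Lambda)\otimes_H^{\mathbf L}N\simeq\Phi_E(\mathbb Z)$ when $E_0$ is free. Both $\Phi_E(\Lambda)$ and $\Phi_E(\mathbb Z)$ are exact functors of $E_0$. A free resolution of length one extends the isomorphism to every abelian group $E_0$.

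Take $E_0=R$, and let the $y_i$ correspond to the generators of $\mathbf B$. Then $P=\Phi_E(\mathbb Z)$ is the weak completion of $R[T,y,u^{\pm1}]$ for the ideal $(T)$. It is noetherian, and $\Phi_E(\Lambda)\simeq P[\xi]^\dagger$ is flat over $P$.

The substitution $T_j\mapsto t_j$ gives surjections $P\to B$ and $B\otimes_PP[\xi]^\dagger\to B[\xi]^\dagger$. The second is bijective modulo every power of $I$. Its source is separated, being a quotient of a noetherian ring with $(T)$ in its radical. So it is bijective.

Thus $B\langle\theta\rangle=B\otimes^{\mathbf L}_P\Phi_E(\Lambda)$, and
$$B\langle\theta\rangle\otimes^{\mathbf L}_HN\simeq B\otimes_P^{\mathbf L}P=B.\qquad∎$$

## 5. The inverse image functor and its adjoint

### 5.1. The inverse image functor

Let $f:Y\to X$ be a morphism and $\mathcal M$ a special module on $X$. For lifts with $f(W)\subset U$, put
$$(f^*\mathcal M)_{\mathcal W}=\mathcal D_{\mathcal W\to\mathcal U}\otimes_{f^{-1}\mathcal D_{\mathcal U}}f^{-1}\mathcal M_{\mathcal U}.$$
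The transfer module between two lifts of the same open set is locally free of rank one, generated by an isomorphism of lifts. Composition of operators therefore makes this definition canonically independent of $\mathcal U$, and makes it a special module in $\mathcal W$. These local modules glue.

The functor $f^*$ commutes with colimits and with extension by zero. It is derived by flat resolutions. For $g:Z\to Y$, composition of operators gives a morphism of functors
$$c_{g,f}:g^*f^*\to(fg)^*.$$

**Remark 5.1.1.** This morphism is not an isomorphism in general, even over $V$. Take $\mathbb A^1\to\operatorname{Spec}k\to\mathbb A^1$ and the module $\mathcal D$. The morphism is then $\mathcal O\otimes_VV[\xi]^\dagger\to\mathcal O[\xi]^\dagger$. Its image does not contain $\sum p^ny^n\xi^n$, where $y$ is the coordinate of the source.

### 5.2. The inverse image of the structure sheaf

**Theorem 5.2.1.** *For every morphism $f:Y\to X$, the map $P\otimes a\mapsto P(a)$ induces an isomorphism $\mathbf Lf^*\mathcal O_X\simeq\mathcal O_Y$.*

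*Proof.* The question is local. Take charts with algebras $A,B$ and a lift $u:A\to B$ of $f$. Put $\binom\theta\alpha=x^\alpha\Delta^\alpha$. Since the $x_i$ are units, Theorem 3.2.1 shows that the elements of $D(A,B)$ are uniquely written as
$$\sum b_\alpha\,u\circ\binom\theta\alpha,\qquad\sum b_\alpha\xi^\alpha\in B[\xi_1,\dots,\xi_n]^\dagger.$$

The same theorem gives $n$ ring homomorphisms $H\to D(A)$ with commuting images. The $i$-th sends $T_j$ to $t_j$, $x$ to $x_i$ and $\binom\theta m$ to $x_i^m\Delta_i^m$. Let $L_\bullet$ be a free resolution of $N$ over $H$. Then $L_\bullet^{\otimes n}$ is a complex of free modules over $H^{\otimes n}$, the tensor powers being taken over $\mathbb Z$.

For the first copy of $H$, the right module $D(A,B)$ is $B'\langle\theta\rangle$, with $B'=B[\xi_2,\dots,\xi_n]^\dagger$ and the unit $u(x_1)$. By Theorem 4.4.1, the map $D(A,B)\otimes_HL_\bullet\to B'$ is a quasi-isomorphism. It is linear for the other copies of $H$. Repeating the argument gives a quasi-isomorphism
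$$D(A,B)\otimes_{H^{\otimes n}}L_\bullet^{\otimes n}\to B.\tag{6}$$
It is induced by $P\otimes a_1\otimes\dots\otimes a_n\mapsto P(a_1(x_1)\cdots a_n(x_n))$ for $a_i\in N$.

All terms of (6) are flat over $R$. So (6) remains a quasi-isomorphism after tensoring with $S$.

Apply this first with $B=A$, and with the principal localizations of $A$. We find that $\mathcal D_{\mathcal U}\otimes_{H^{\otimes n}}L_\bullet^{\otimes n}$ is a free resolution of $\mathcal O_{\mathcal U}\otimes_RS$. Its inverse image is $\mathcal D_{\mathcal W\to\mathcal U}\otimes_{H^{\otimes n}}L_\bullet^{\otimes n}$. By (6) for the principal localizations of $B$, this complex resolves $\mathcal O_{\mathcal W}\otimes_RS$. ∎

### 5.3. The right adjoint and the de Rham functor

Since $f^*$ preserves colimits between Grothendieck categories, it has a right adjoint $f_\flat$. This adjoint commutes with restriction to open subsets of $X$, because $f^*$ commutes with extension by zero. The isomorphism $f^*\mathcal O_X\simeq\mathcal O_Y$ gives
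$$\mathcal H_X\circ f_\flat=f_*\circ\mathcal H_Y.\tag{7}$$

**Theorem 5.3.1.** *The functor $f_\flat$ sends injective modules to $\mathcal H_X$-acyclic modules. Consequently, for every bounded below complex $\mathcal M$ of special modules on $Y$,*
$$dR(X,\mathbf Rf_\flat\mathcal M)\simeq\mathbf Rf_*\,dR(Y,\mathcal M).$$

*Proof.* Let $\mathcal J$ be injective, and let $U'\subset U$ be open. The sections of $(f_\flat\mathcal J)_{\mathcal U}$ over $U'$ are $\mathrm{Hom}(f^*\mathcal L_{\mathcal U|U'},\mathcal J)$. The map $f^*\mathcal L_{\mathcal U|U'}\to f^*\mathcal L_{\mathcal U}$ is injective, being the inclusion of an extension by zero. So $(f_\flat\mathcal J)_{\mathcal U}$ is flasque, and $\mathrm{Ext}^i(\mathcal L_{\mathcal U},f_\flat\mathcal J)=0$ for $i>0$.

Resolve $\mathcal O_X$ by a complex $\mathcal P_\bullet$ of direct sums of modules $\mathcal L_{\mathcal U}$. Then
$$\mathrm{Ext}^i(\mathcal O_X,f_\flat\mathcal J)=H^i\,\mathrm{Hom}(f^*\mathcal P_\bullet,\mathcal J)=\mathrm{Hom}\big(H_i(f^*\mathcal P_\bullet),\mathcal J\big).$$
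By Theorem 5.2.1 this vanishes for $i>0$. The same argument applies on every open subset of $X$, which proves the first assertion. The second follows from (7), since $\mathcal H_Y(\mathcal J)$ is flasque. ∎

## 6. The functoriality of †-adic de Rham cohomology

### 6.1. The functoriality theorem

**Theorem 6.1.1.** *Let $f:Y\to X$ be a morphism of smooth $R_1$-schemes and let $v:f^*\mathcal M\to\mathcal M'$ be a morphism of special modules. There is a canonical morphism*
$$dR(f,v):dR(X,\mathcal M)\to\mathbf Rf_*\,dR(Y,\mathcal M').$$
*It is the identity when $f$ and $v$ are identities. Let $g:Z\to Y$, $v':g^*\mathcal M'\to\mathcal M''$ and $v'':(fg)^*\mathcal M\to\mathcal M''$ satisfy $v''\circ c_{g,f}=v'\circ g^*v$. Then*
$$dR(fg,v'')=\mathbf Rf_*\big(dR(g,v')\big)\circ dR(f,v).$$
*In particular, $X\mapsto DR(X/S)$ is a contravariant functor from the category of all smooth $R_1$-schemes to $D^+(S)$.*

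*Proof.* Let $\mathcal M'\to\mathcal J'$ be an injective resolution. By adjunction, $v$ gives a map $\mathcal M\to f_\flat\mathcal J'$. Using Theorem 5.3.1, we define $dR(f,v)$ as the composite
$$\mathbf R\mathcal H_X(\mathcal M)\to\mathbf R\mathcal H_X(f_\flat\mathcal J')\simeq\mathcal H_X(f_\flat\mathcal J')=f_*\mathcal H_Y(\mathcal J').$$
It does not depend on the resolution, and the assertion on identities is clear.

For the composition, let $\mathcal M''\to\mathcal J''$ be an injective resolution. Choose a quasi-isomorphism $g_\flat\mathcal J''\to\mathcal J$ to a complex of injectives in degrees $\ge0$. Extend the map $\mathcal M'\to g_\flat\mathcal J''\to\mathcal J$ to a map $\mathcal J'\to\mathcal J$. Then $dR(g,v')$ is represented by the diagram of complexes of flasque sheaves
$$\mathcal H_Y(\mathcal J')\to\mathcal H_Y(\mathcal J)\xleftarrow{\ \sim\ }g_*\mathcal H_Z(\mathcal J'').\tag{8}$$

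The morphism $c_{g,f}$ gives by adjunction a morphism $(fg)_\flat\to f_\flat g_\flat$. We obtain a diagram on $X$:
$$f_\flat\mathcal J'\to f_\flat\mathcal J\leftarrow(fg)_\flat\mathcal J''.\tag{9}$$
By the hypothesis on $v''$, the three complexes receive compatible maps from $\mathcal M$. By Theorem 5.3.1 their terms are $\mathcal H_X$-acyclic.

The morphism $c_{g,f}$ is compatible with the isomorphisms of Theorem 5.2.1, since both routes send $P'\otimes P\otimes a$ to $P'(P(a))$. Hence applying $\mathcal H_X$ to (9) gives the image of (8) under $f_*$. This proves the formula.

The last assertion follows by taking structure sheaves as coefficients and applying $\mathbf R\Gamma$. ∎

### 6.2. The comparison with the Monsky–Washnitzer functor and the Poincaré lemma

**Theorem 6.2.1.** *Suppose that $S$ is a $\mathbb Q$-algebra and that $\sqrt I=\sqrt{pR}$.*

1) *On a lift $\mathcal U$, the complex $dR(U,\mathcal O_U)$ is canonically isomorphic to $\Omega^\bullet_{\mathcal U/R}\otimes_RS$.*

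2) *If $f$ lifts, the morphism of Theorem 6.1.1 is the pull-back of differential forms.*

3) *For every $X$, the map $DR(X/S)\to DR(\mathbb A^n\times X/S)$ is an isomorphism.*

*Proof.* We first show that the $B$-linear operator $\xi^n\mapsto(n+1)\xi^n$ is bijective on $B[\xi]^\dagger\otimes\mathbb Q$.

Integers prime to $p$ are invertible in $B$, and the $p$-power torsion of $B$ is bounded. This gives injectivity. For surjectivity, choose $m$ with $I^m\subset pR$, so that
$$I^j\subset p^{\lfloor j/2m\rfloor}I^{\lceil j/2\rceil}.$$
The $j$-th term of a series in $B[\xi]^\dagger$ involves only exponents $n\le C(j+1)$. For these, $v_p(n+1)\le\lfloor j/2m\rfloor+a$ with $a$ independent of $j$. So $p^a$ times the series has a preimage in $B[\xi]^\dagger$.

1) In a chart, the Spencer complex $\mathrm{Sp}_{\mathcal U}$ is the Koszul complex of the right multiplications by the $\partial/\partial x_i$. On symbols these send $\xi_i^n$ to $(n+1)\xi_i^{n+1}$. Theorem 3.2.1 and the preceding paragraph, applied one variable at a time, show that $\mathrm{Sp}_{\mathcal U}$ resolves $\mathcal O_{\mathcal U}\otimes_RS$. Its terms are locally free of finite rank. Applying $\mathcal Hom(-,\mathcal O_{\mathcal U}\otimes_RS)$ gives the de Rham complex.

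2) Let $\mathcal W\to\mathcal U$ lift $f$, and let $\mathcal J'$ be an injective resolution of $\mathcal O_W$. The tangent map defines a morphism $\mathrm{Sp}_{\mathcal W}\to f^*\mathrm{Sp}_{\mathcal U}$ of resolutions of $\mathcal O_W$. Our morphism is therefore represented by
$$\mathcal Hom(\mathrm{Sp}_{\mathcal U},\mathcal O_U)\to f_*\mathcal Hom(f^*\mathrm{Sp}_{\mathcal U},\mathcal J')\to f_*\mathcal Hom(\mathrm{Sp}_{\mathcal W},\mathcal J').$$
This is the pull-back of forms followed by $\mathcal O_W\to\mathcal J'$.

3) We may assume $n=1$. It suffices to show that $dR(X,\mathcal O_X)\to\mathbf Rf_*\,dR(\mathbb A^1\times X,\mathcal O)$ is an isomorphism, which is a local question on $X$.

The sheaves $\Omega^j\otimes_RS$ are filtered colimits of coherent sheaves, so they are acyclic on affine lifts. By 1) and 2) we are reduced to the map
$$\Omega^\bullet_A\otimes_RS\to\Omega^\bullet_{A[y]^\dagger}\otimes_RS.$$
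Integration in $y$ is defined by the first paragraph of the proof, and it makes this map a homotopy equivalence. ∎

**Remark 6.2.2.** Assertion 3) fails for $R=S=V$. Let $\pi$ be a uniformizer. The cone of $\pi$ on $DR(X/V)$ is $DR(X/k)=\mathbf R\mathrm{Hom}_{\mathcal D_{X/k}}(\mathcal O,\mathcal O)$.

The series $g=\sum_jx^{p^j}$ satisfies $\Delta^ng\in k$ for all $n\ge1$. Hence $k[x]+k[x]g\subset k[[x]]$ is a $\mathcal D$-module, and it is a non-split extension of $k[x]$ by itself. Thus $H^1(DR(\mathbb A^1/k))\ne0$, and $DR(\mathbb A^1/V)$ is not isomorphic to $V$.
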